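\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ov}{\overline}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Small data solutions of the Vlasov-Poisson system and vector fields in Lagrangian coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Smulevici's theorem on small data solutions of the Vlasov-Poisson system in dimension $n\ge3$: global existence, uniform bounds for the commuted fields up to the top order, and optimal decay in space and time. The norms are those of the original theorem, including its modified vector fields in dimension $3$, and $2n+1$ derivatives are enough.

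The Vlasov equation is never commuted. We let the vector fields act on the initial positions and velocities of the particles, and relate them to the macroscopic vector fields by a matrix which stays close to the identity for every $n\ge3$. Once this matrix is estimated as a multiplier of the space of data, all higher order bounds follow from first order identities.
\end{abstract}

\tableofcontents

\section{Introduction}

A proof of decay for small solutions of a Vlasov system has to provide
\begin{enumerate}
\item a mechanism which turns regularity of the data into decay of velocity averages and of their derivatives,
\item estimates showing that this mechanism survives when a force bends the trajectories.
\end{enumerate}
Smulevici \cite{Sm} obtained both by adapting Klainerman's vector field method \cite{Kl} to the Vlasov-Poisson system
\begin{equation}\label{eq:vp}
T_\phi f:=\partial_tf+v\cdot\nabla_xf+\mu\nabla_x\phi\cdot\nabla_vf=0,\qquad \phi=G*\rho(f),\qquad f|_{t=0}=f_0 .
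\end{equation}
Here $x,v\in\R^n$, $n\ge3$, $\mu=\pm1$, $\rho(f)=\int f\,dv$, and $G$ is the fundamental solution of $-\sum_i\partial_{x^i}^2$, a multiple of $|x|^{2-n}$.

The difficult case is $n=3$, where commuting the equation produces errors of size $1/t$. In \cite{Sm} they are removed by modifying the vector fields. The new coefficients depend on the solution and grow logarithmically. They have to be followed through higher order commutation formulae for the Vlasov and Poisson equations, through the Klainerman-Sobolev inequalities and through a special analysis of the top order terms, all within one bootstrap argument.

We avoid these steps by means of three observations.
\begin{enumerate}
\item Let $X(t,y,w)$ be the position of the particle issued from $(y,w)$. The density $\rho(f)$ is the push-forward of $f_0$ by $X$. To differentiate it, we only have to convert derivatives in $x$ into derivatives in $(y,w)$ and integrate by parts.
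\item On the commutation vector fields, this conversion is given by a matrix $I+H$. The entries of $H$ solve a linear integral equation and are small as soon as the derivatives of the force are small and integrable in time. No logarithm appears in dimension $3$.
\item We measure $H$ by the operator norm of multiplication by its entries on the space of data. This norm is submultiplicative, so products and inverses need no further estimates and no derivative of high order is ever expanded.
\end{enumerate}
The result is the following; the norms are defined, and the statement is made precise, in Section \ref{se:main}.

\begin{theorem}\label{th:intro}
Let $n\ge3$, $N\ge2n+1$ and $0<\delta<\frac{n-2}{n+2}$. If $E_{N,\delta}[f_0]\le\epsilon$ with $\epsilon$ small enough, then \eqref{eq:vp} has a unique global classical solution. For all $t\in\R$ and $x\in\R^n$, with $C=C(N,n,\delta)$, it satisfies:
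\begin{enumerate}
\item \emph{Global bounds.} $E_{N,\delta}[f(t)]\le2\epsilon$.
\item \emph{Decay of velocity averages.} For $|\alpha|\le N-n$,
$$|\rho(\hZ^\alpha f)(t,x)|\le\frac{C\epsilon}{(1+|t|+|x|)^n}.$$
\item \emph{Improved decay for derivatives.} For $|\alpha|\le N-n$,
$$|\rho(\partial_x^\alpha f)(t,x)|\le\frac{C\epsilon}{(1+|t|+|x|)^{n+|\alpha|}}.$$
\item \emph{Bounds for the potential up to the top order.} For $|\alpha|\le N$,
$$\|\nabla^2Z^\alpha\phi(t)\|_{L^{1+\delta}}\le C\epsilon.$$
\item \emph{Decay of the force.} For $|\alpha|\le N-n$,
\begin{align*}
|\nabla Z^\alpha\phi(t,x)|+|Z^\alpha\nabla\phi(t,x)|&\le\frac{C\epsilon}{(1+|t|+|x|)^{n-1}},\\
|\partial_x^\alpha\nabla\phi(t,x)|&\le\frac{C\epsilon}{(1+|t|+|x|)^{n-1+|\alpha|}}.
\end{align*}
\end{enumerate}
Here $Z^\alpha$ and $\hZ^\alpha$ are products of $|\alpha|$ commutation vector fields, in macroscopic and microscopic form respectively.
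\end{theorem}

\begin{remark}
This contains the main theorem of \cite{Sm}. That theorem assumes $N\ge\frac{5n}2+2$ if $n\ge4$ and $N\ge14$ if $n=3$. Its last item is stated for $|\alpha|\le N-\frac{3n}2-1$, with $t^{(n-2)/2}(1+|t|+|x|)^{n/2}$ in place of the larger quantity $(1+|t|+|x|)^{n-1}$. As in the norms of \cite{Sm}, our vector fields contain no time derivative. The variants with time derivatives mentioned in the remarks of \cite{Sm} require stronger hypotheses and are not considered here.
\end{remark}

\begin{remark}
The modified vector fields play no part in the construction of the solution or in the decay of $\rho(f)$ and $\phi$. They occur only because item 1 is stated in terms of them when $n=3$. We treat them at the end, by one first order computation.
\end{remark}

\subsection*{Previous work and discussion}

In dimension $3$, global existence for large data is due to Pfaffelmoser \cite{Pf} and Lions and Perthame \cite{LP}. Decay for small data goes back to Bardos and Degond \cite{BD}, and the optimal time decay of derivatives to Hwang, Rendall and Vel\'azquez \cite{HRV}. Both of these works use characteristics. Spatial decay and the global bounds were added in \cite{Sm}.

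The closest later work is that of Duan \cite{Du}, who simplified the estimates of \cite{Sm} on the force by using the Green function, lowered $N$, and removed the $L^{1+\delta}$ part of the norm. His argument is short for $n\ge4$. For $n=3$ it still rests on modified vector fields and their higher order commutation formulae. We keep the norm of \cite{Sm}, whose $L^{1+\delta}$ part yields item 4, and we do not recover Duan's theorem under $L^1$ hypotheses alone. Other approaches in dimension $3$, for different classes of data, are those of Wang \cite{Wa}, of Ionescu, Pausader, Wang and Widmayer \cite{IPWW}, and of Bigorgne and Velozo Ruiz \cite{BV}. Recently Bigorgne \cite{Bi} obtained uniform top order bounds in coordinates which approximate the non-linear flow, for data in $L^p$ based Sobolev spaces, $p>3/2$, with high moments in $x$ and $v$. Our coordinates follow the exact flow.

Several of our tools are borrowed. The vector fields, the norms, the use of the Calder\'on-Zygmund inequality at the top order, and the idea of handling absolute values one variable at a time (Lemmas \ref{lem:ks} and \ref{lem:abs}) come from \cite{Sm}. The pointwise estimate of the force uses the Green function as in \cite{Du,Bi}. Derivatives of characteristics are estimated in \cite{HRV} and, for the screened system, in \cite{HNR,Ng}; the last paper reaches higher orders by the Fa\`a di Bruno formula. For the Einstein-Vlasov system, vector fields were combined with Jacobi fields and with derivatives of characteristics by Taylor \cite{Ta} and by Lindblad and Taylor \cite{LT}. Differentiating a push-forward by integration by parts is familiar from the Malliavin calculus, and the use of multiplier norms to control changes of variables in Sobolev spaces is developed by Maz'ya and Shaposhnikova \cite{MS}. Our contribution is the induction of Proposition \ref{prop:mult} and the reduction of the whole theorem to it. Unlike \cite{Sm}, which was designed to avoid characteristics, we rely on them throughout.

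\subsection*{Outline of the paper}

Section \ref{se:pre} fixes the notation and collects estimates at a fixed time. Section \ref{se:lin} is the core of the proof and concerns the linear Vlasov equation with a given small force. The precise theorem is stated in Section \ref{se:main}. We construct the solution in Section \ref{se:ex} and prove the global bounds in Section \ref{se:gb}.

\section{Preliminaries}\label{se:pre}

We fix $n,N,\delta$ as in Theorem \ref{th:intro}, take $t\ge0$, and set
$$p=1+\delta,\qquad q=\frac{\delta(n+\delta)}{1+\delta},\qquad\kappa=\frac np-1,\qquad\tau=1+t+|x|,\qquad\jb v=(1+|v|^2)^{1/2}.$$
The condition on $\delta$ is equivalent to
\begin{equation}\label{eq:kappa}
n/2<\kappa<n-1 .
\end{equation}
Constants denoted by $C$ or implied by $\lesssim$ depend only on $N,n,\delta$.

Besides the basic theory of Sobolev spaces and of ordinary differential equations, we use the inequalities of Hardy and of Calder\'on-Zygmund (for the latter see \cite{St}). For $1<p<n$, $\varrho\in C_c^\infty(\R^n)$ and $\phi=G*\varrho$, they read
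\begin{equation}\label{eq:cz}
\big\||x|^{-1}\nabla\phi\big\|_{L^p}\lesssim\|\nabla^2\phi\|_{L^p}\lesssim\|\varrho\|_{L^p}.
\end{equation}

\subsection{Macroscopic, microscopic and Lagrangian vector fields}

The \emph{macroscopic} vector fields $Z_a$ are
$$t\partial_{x^j},\qquad\partial_{x^j},\qquad\Omega_{ij}=x^i\partial_{x^j}-x^j\partial_{x^i}\quad(i<j),\qquad S=x\cdot\nabla_x,$$
numbered so that $Z_j=t\partial_{x^j}$ and $Z_{n+j}=\partial_{x^j}$ for $1\le j\le n$. Each has the form
$$Z_a=(A_ax+tc_a+d_a)\cdot\nabla_x$$
with a constant matrix $A_a$ and constant vectors $c_a,d_a$. Note that $A_a+A_a^{T}=\sigma_aI$, where $\sigma_a=2$ for $S$ and $\sigma_a=0$ otherwise. The \emph{microscopic} vector fields are
$$\hZ_a=Z_a+(A_av+c_a)\cdot\nabla_v .$$
The \emph{Lagrangian} vector fields are their values at $t=0$, written in variables $(y,w)$:
$$K_a=(A_ay+d_a)\cdot\nabla_y+(A_aw+c_a)\cdot\nabla_w .$$
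The formal adjoints are $Z_a^*=-Z_a-\tr A_a$ and $K_a^*=-K_a-2\tr A_a$.

\subsection{Multi-indices and function spaces}

A multi-index is a finite sequence $\alpha=(a_1,\dots,a_k)$, with $|\alpha|=k$ and $Z^\alpha=Z_{a_1}\cdots Z_{a_k}$. The same notation is used for the other families, and $\partial_x^\alpha$ is a product of $|\alpha|$ translations. For functions $g(y,w)$, and for functions $u(x)$, $\varrho(x)$ at a given time $t$, let
\begin{align*}
\|g\|_k&=\sum_{|\alpha|\le k}\Big(\|K^\alpha g\|_{L^1}+\|\jb w^qK^\alpha g\|_{L^p}\Big),\\
[u]_k&=\sum_{|\alpha|\le k}\|\tau^{-n/p}Z^\alpha u\|_{L^p},\\
R[\varrho]&=\sum_{|\alpha|\le N}\Big(\|Z^\alpha\varrho\|_{L^1}+\|Z^\alpha\varrho\|_{L^p}\Big),
\end{align*}
with derivatives in the sense of distributions. These norms will measure the data, the force and the density respectively. We write $\cE_k$ for the Banach space defined by $\|\cdot\|_k$.

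Test functions are dense for each of these norms. Indeed, the vector fields have affine coefficients, so their products applied to a cut-off $\chi(\cdot/r)$ are bounded uniformly in $r\ge1$. By dominated convergence, compactly supported functions are therefore dense. On a fixed compact set each norm is equivalent to a $W^{k,p}$ norm, and we can mollify.

Finally, for a function $\omega(y,w)$ we define the \emph{multiplier norm}
$$\|\omega\|_{\cM_k}=\sup\{\|\omega g\|_k:\ \|g\|_k\le1\},$$
summing over the entries if $\omega$ is a vector or a matrix. This norm is submultiplicative, $\|\omega\|_{L^\infty}\le\|\omega\|_{\cM_0}$, and Minkowski's inequality applies to integrals in time.\footnote{We only integrate functions $\omega(s,y,w)$ which are continuous and locally bounded in $s$ with values in $\cM_k$. For $g\in\cE_k$, cutting off and mollifying shows that $s\mapsto\omega(s)g\in\cE_k$ is a pointwise limit of continuous maps, so it is Bochner integrable on bounded intervals.}

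\subsection{Vector field identities and Klainerman-Sobolev inequalities}

\begin{lemma}\label{lem:id}
The operators $Z^\beta\partial_{x^i}$ with $|\beta|\le k$ and the operators $\partial_{x^i}Z^\beta$ with $|\beta|\le k$ have the same linear span over $\R$. Moreover
$$|Z_au|\lesssim\tau|\nabla u|,\qquad\tau^{|\alpha|}|\partial_x^\alpha u|\lesssim\sum_{|\beta|\le|\alpha|}|Z^\beta u|\qquad(|\alpha|\le N).$$
\end{lemma}

\begin{proof}
The first claim holds because $[Z_a,\partial_{x^i}]$ is a constant combination of translations, and the first inequality is clear. The identity $|x|^2\partial_{x^j}=x^jS+\sum_ix^i\Omega_{ij}$ gives $\tau|\nabla u|\lesssim\sum_a|Z_au|$. Then, by induction on $|\alpha|$,
$$\tau^{|\alpha|+1}|\partial_x^\alpha\partial_{x^i}u|\lesssim\tau\sum_{|\beta|\le|\alpha|}|\nabla Z^\beta u|\lesssim\sum_{|\beta|\le|\alpha|+1}|Z^\beta u|.$$
\end{proof}

\begin{lemma}\label{lem:ks}
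Let $r_0,\dots,r_n\ge0$ be Lipschitz functions on $\R^n$ such that $r_k+\tau|\nabla r_k|\lesssim r_{k+1}$ almost everywhere for $k<n$. Given $x$, let $\ell=\tau(t,x)/(2n)$ and $Q=x+[0,\ell]^n$. Then
$$r_0(x)\lesssim\tau(t,x)^{-n}\int_Qr_n .$$
In particular, for any function $u(x)$,
\begin{equation}\label{eq:ks}
|u|\lesssim\tau^{-n}\sum_{|\alpha|\le n}\|Z^\alpha u\|_{L^1},\qquad\|u\|_{L^\infty}\lesssim[u]_n .
\end{equation}
\end{lemma}

\begin{proof}
On $Q$, the weight $\tau$ is comparable to $\ell$. If $J\subset Q$ is a segment of length $\ell$ parallel to an axis, then
$$\max_Jr_k\le\ell^{-1}\int_Jr_k+\int_J|\nabla r_k|\lesssim\ell^{-1}\int_Jr_{k+1}.$$
This holds for almost every $J$, and the resulting inequality extends to every $J$ by continuity. Apply it to $r_0$ in the first direction, to $r_1$ in the second, and so on.

For \eqref{eq:ks} we may assume $u\in C_c^\infty$. Take $r_k=\sum_{|\alpha|\le k}|Z^\alpha u|$, and use H\"older's inequality on $Q$ for the second bound.
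\end{proof}

\subsection{The Poisson equation}

\begin{lemma}\label{lem:poisson}
Let $R=R[\varrho]<\infty$ and $\phi=G*\varrho$. Then
\begin{align}
\|\nabla^2Z^\alpha\phi\|_{L^p}&\lesssim R&&(|\alpha|\le N),\label{eq:p1}\\
[\nabla\phi]_{N+1}&\lesssim R(1+t)^{-\kappa},\label{eq:p2}\\
\tau^n|Z^\alpha\varrho|+\tau^{n-1}|\nabla Z^\alpha\phi|&\lesssim R&&(|\alpha|\le N-n).\label{eq:p3}
\end{align}
\end{lemma}

\begin{proof}
We may assume $\varrho\in C_c^\infty$. As $G$ is radial and homogeneous, $Z_a(G*\varrho)=G*(Z_a\varrho+\sigma_a\varrho)$. Thus $Z^\alpha\phi=G*\varrho_\alpha$, where $\varrho_\alpha$ is a constant combination of the $Z^\beta\varrho$ with $|\beta|\le|\alpha|$, and \eqref{eq:p1} follows from \eqref{eq:cz}.

Next, $\tau^{-n/p}\le(1+t)^{-\kappa}\tau^{-1}$ and, by Lemma \ref{lem:id},
$$\tau^{-1}\sum_{|\alpha|\le N+1}|Z^\alpha\nabla\phi|\lesssim|x|^{-1}|\nabla\phi|+\sum_{|\beta|\le N}|\nabla^2Z^\beta\phi|.$$
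With \eqref{eq:cz} and \eqref{eq:p1}, this gives \eqref{eq:p2}.

If $|\alpha|\le N-n$, then $|Z^\alpha\varrho|+|\varrho_\alpha|\lesssim R\tau^{-n}$ by \eqref{eq:ks}. Splitting the convolution at distance $\tau/2$ from $x$, with $\tau=\tau(t,x)$, we find
$$|\nabla Z^\alpha\phi(x)|\lesssim R\tau^{-n}\int_{|z|\le\tau/2}|z|^{1-n}dz+\tau^{1-n}\|\varrho_\alpha\|_{L^1}\lesssim R\tau^{1-n}.$$
\end{proof}

\section{Decay of velocity averages in a given force field}\label{se:lin}

\begin{definition}
A continuous map $F:[0,\infty)\times\R^n\to\R^n$ is \emph{$\lambda$-admissible} if
$$[F(t)]_{N+1}\le\lambda(1+t)^{-\kappa}\qquad\text{for all }t\ge0 .$$
\end{definition}

In this section $F$ is $\lambda$-admissible and $\lambda\le\lambda_0$, where $\lambda_0=\lambda_0(N,n,\delta)\le1$ will be decreased finitely many times. All estimates are uniform in $t$. The only property of $\kappa$ used in this section is $\kappa>1$.

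\subsection{The characteristic flow}

By \eqref{eq:ks},
\begin{equation}\label{eq:Finf}
|Z^\alpha F|\lesssim\lambda(1+t)^{-\kappa}\qquad(|\alpha|\le3).
\end{equation}
By interpolation, $\nabla F$ and $\nabla^2F$ are continuous in $(t,x)$. Hence the equations
$$\dot X=V,\qquad\dot V=F(t,X),\qquad(X,V)|_{t=0}=(y,w)$$
define volume preserving $C^2$ diffeomorphisms $\Phi_t:(y,w)\mapsto(X,V)$. A dot always denotes $\partial_t$ at fixed $(y,w)$. Since $|V-w|\lesssim\lambda$,
\begin{equation}\label{eq:V}
\jb V\le(1+C\lambda)\jb w .
\end{equation}

For a function $u$ of $(t,x)$, write $\ov u=u(t,X)$. For the free flow one has $K_a\ov u=\ov{Z_au}$. In general, the defect in this identity is measured by
\begin{equation}\label{eq:xi}
\xi_a=K_aX-(A_aX+tc_a+d_a),\qquad\dot\xi_a=K_aV-(A_aV+c_a),
\end{equation}
both of which vanish at $t=0$. Put
$$\eta_a=\frac{\xi_a}{1+t},\qquad D_j=(1+t)\partial_{x^j}=Z_j+Z_{n+j},\qquad F_a=Z_aF-A_aF .$$
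The chain rule gives
\begin{equation}\label{eq:chain}
K_a\ov u=\ov{Z_au}+\sum_{j=1}^n\eta_a^j\,\ov{D_ju}=\sum_b(I+H)_{ab}\,\ov{Z_bu},
\end{equation}
where $H_{a,j}=H_{a,n+j}=\eta_a^j$ for $1\le j\le n$ and the other entries of $H$ are zero. Differentiating \eqref{eq:xi} once more and using \eqref{eq:chain} with $u=F$, we get the Jacobi equation
\begin{equation}\label{eq:jacobi}
\ddot\xi_a=K_a\ov F-A_a\ov F=\ov{F_a}+\sum_{j=1}^n\eta_a^j\,\ov{D_jF}.
\end{equation}
Its integral form is
\begin{equation}\label{eq:volterra}
\eta_a(t)=\int_0^t\frac{t-s}{1+t}\Big(\ov{F_a}+\sum_{j=1}^n\eta_a^j\,\ov{D_jF}\Big)(s)\,ds .
\end{equation}
The kernel lies between $0$ and $1$. This is why dimension $3$ needs no special treatment here.

\begin{lemma}\label{lem:eta}
We have $|\eta_a|+|K_b\eta_a|\lesssim\lambda$. Consequently the matrix $B=(I+H)^{-1}$ exists and $|B|+|K_bB|\lesssim1$.
\end{lemma}

\begin{proof}
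Fix $(y,w)$ and $T$. By \eqref{eq:Finf} and \eqref{eq:volterra}, $e=\max_{[0,T]}|\eta_a|$ satisfies $e\le C\lambda(1+e)$, so $e\lesssim\lambda$. Now \eqref{eq:chain} and \eqref{eq:Finf} give $|K_b\ov{F_a}|+|K_b\ov{D_jF}|\lesssim\lambda(1+t)^{-\kappa}$. Applying $K_b$ to \eqref{eq:volterra}, we see that $\max_{[0,T]}|K_b\eta_a|$ satisfies the same inequality as $e$.
\end{proof}

\subsection{Velocity averages as push-forwards}

The solution of the Vlasov equation with force $F$ and data $g$ is $g\circ\Phi_t^{-1}$. We denote its density at time $t$ by $Pg=\rho(g\circ\Phi_t^{-1})$. The operator $P$ preserves positivity and, since $\Phi_t$ preserves volume,
\begin{equation}\label{eq:dual}
\int u\,Pg\,dx=\iint\ov u\,g\,dy\,dw .
\end{equation}

\begin{lemma}\label{lem:P}
We have $\|Pg\|_{L^1}+\|Pg\|_{L^p}\lesssim\|g\|_0$. For $g\in\cE_1$,
\begin{equation}\label{eq:ZP}
Z_a^*Pg=PL_ag,\qquad\text{where}\quad L_ag=\sum_bK_b^*(B_{ab}\,g).
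\end{equation}
\end{lemma}

\begin{proof}
The $L^1$ bound is clear. Since $qp/(p-1)=n+\delta>n$, H\"older's inequality in $v$ gives $\|Pg\|_{L^p}\lesssim\|\jb V^qg\|_{L^p}$, and we use \eqref{eq:V}.

For $u\in C_c^\infty$, we have $\ov{Z_au}=\sum_bB_{ab}K_b\ov u$ by \eqref{eq:chain}. Therefore
$$\int Z_au\,Pg=\sum_b\iint(K_b\ov u)\,B_{ab}\,g=\iint\ov u\,L_ag=\int u\,PL_ag .$$
The integration by parts is valid for $g\in C_c^\infty$, and the identity extends to $\cE_1$ by density and Lemma \ref{lem:eta}.
\end{proof}

\begin{lemma}[Decay of averages of absolute values]\label{lem:abs}
If $\|g\|_n\le1$, then
$$P\big(|g|+|\jb w^qg|^p\big)\lesssim\tau^{-n}\qquad\text{almost everywhere.}$$
\end{lemma}

\begin{proof}
We may assume $g\in C_c^\infty$. The functions
$$h_k=\sum_{|\alpha|\le k}\big(|K^\alpha g|+|\jb w^qK^\alpha g|^p\big)\qquad\text{and}\qquad r_k=Ph_k$$
are Lipschitz and compactly supported. Young's inequality and $|K_a\jb w|\lesssim\jb w$ give $|K_ah_k|\lesssim h_{k+1}$, so that $|L_ah_k|\lesssim h_{k+1}$ by Lemma \ref{lem:eta}. By \eqref{eq:ZP} and Lemma \ref{lem:id}, $r_k+\tau|\nabla r_k|\lesssim r_{k+1}$. Since $\int r_n=\iint h_n\le2$, Lemma \ref{lem:ks} gives the result.
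\end{proof}

\subsection{Estimates on products}

\begin{proposition}\label{prop:mult}
For $0\le k\le N$ and every function $u(x)$,
\begin{equation}\label{eq:mult}
\|\ov u\|_{\cM_k}\lesssim[u]_N,\qquad\|\eta_a\|_{\cM_k}\lesssim\lambda .
\end{equation}
\end{proposition}

\begin{proof}
We prove \eqref{eq:mult} by induction on $k$, together with the following estimate for test functions $u(x)$ and $g(y,w)$:
\begin{equation}\label{eq:bil}
\|\ov u\,g\|_k\lesssim[u]_l\,\|g\|_m\qquad\text{whenever}\quad k\le l,m\le N,\quad l+m\ge k+2n .
\end{equation}

\emph{Step 1: \eqref{eq:bil} holds for $k=0$.} If $l\ge n$, use $\|u\|_{L^\infty}\lesssim[u]_n$. Otherwise $m\ge n$, and we normalize $\|g\|_n=1$. By H\"older's inequality for the measure $|g|\,dy\,dw$, then \eqref{eq:dual} and Lemma \ref{lem:abs},
$$\|\ov u\,g\|_{L^1}^p+\|\jb w^q\,\ov u\,g\|_{L^p}^p\le\int|u|^p\,P\big(|g|+|\jb w^qg|^p\big)\,dx\lesssim\int|u|^p\tau^{-n}dx=[u]_0^p .$$

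\emph{Step 2: \eqref{eq:bil} at order $k$ implies \eqref{eq:mult} at order $k$.} Take $l=N$ and $m=k$. This gives the first bound in \eqref{eq:mult} by density, since convergence for $[\,\cdot\,]_N$ implies uniform convergence. In particular,
\begin{equation}\label{eq:Fmult}
\|\ov{F_a}\|_{\cM_k}+\|\ov{D_jF}\|_{\cM_k}\lesssim[F(t)]_{N+1}\le\lambda(1+t)^{-\kappa}.
\end{equation}
Now solve the linear equation \eqref{eq:volterra} by its Neumann series. By \eqref{eq:Finf}, the series converges uniformly to $\eta_a$. By \eqref{eq:Fmult} and submultiplicativity, its $\nu$-th term has $\cM_k$ norm at most $(C\lambda)^\nu$, for $\nu\ge1$. Hence $\|\eta_a\|_{\cM_k}\lesssim\lambda$.

\emph{Step 3: \eqref{eq:mult} and \eqref{eq:bil} at order $k-1$ imply \eqref{eq:bil} at order $k$.} We have $\|\ov u\,g\|_k=\|\ov u\,g\|_0+\sum_a\|K_a(\ov u\,g)\|_{k-1}$. Step 1 bounds the first term. For the others, \eqref{eq:chain} gives
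$$K_a(\ov u\,g)=\ov u\,K_ag+\sum_b(I+H)_{ab}\,\ov{Z_bu}\,g .$$
The entries of $I+H$ are bounded in $\cM_{k-1}$. Using \eqref{eq:bil} at order $k-1$ with the pairs $(l,m-1)$ and $(l-1,m)$, we obtain
$$\|K_a(\ov u\,g)\|_{k-1}\lesssim[u]_l\,\|K_ag\|_{m-1}+\sum_b[Z_bu]_{l-1}\,\|g\|_m\lesssim[u]_l\,\|g\|_m .$$
\end{proof}

\begin{corollary}[Derivatives of velocity averages]\label{cor:rho}
For $g\in\cE_N$ and all $t\ge0$,
$$R[Pg]\lesssim\|g\|_N .$$
\end{corollary}

\begin{proof}
By \eqref{eq:mult}, $B=\sum_{\nu\ge0}(-H)^\nu$ is bounded in $\cM_k$ for $k\le N$. So $L_a$ is bounded from $\cE_k$ to $\cE_{k-1}$ for $1\le k\le N$. Iterating \eqref{eq:ZP} gives
$$Z_{a_1}^*\cdots Z_{a_k}^*Pg=PL_{a_1}\cdots L_{a_k}g\qquad(k\le N).$$
By Lemma \ref{lem:P}, the right-hand side is bounded in $L^1\cap L^p$ by $C\|g\|_N$. It remains to recall that $Z_a=-Z_a^*-\tr A_a$.
\end{proof}

\section{Small data solutions}\label{se:main}

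\subsection{The norms}

By a classical solution of \eqref{eq:vp} we mean a $C^1$ solution $f$, continuous in time with values in $L^1_{x,v}$, such that $\nabla\phi$ is continuous, and Lipschitz in $x$ locally uniformly in $t$. Following \cite{Sm}, we set
$$Y_a=\hZ_a-\varphi_a\cdot\nabla_x .$$
If $n\ge4$, or if $Z_a$ is a translation, then $\varphi_a=0$. Otherwise $\varphi_a(t,x,v)\in\R^3$ is defined by
\begin{equation}\label{eq:varphi}
T_\phi\varphi_a=\mu t\,\nabla(Z_a\phi-\sigma_a\phi),\qquad\varphi_a|_{t=0}=0 .
\end{equation}
The norm of \cite{Sm} is
$$E_{N,\delta}[f(t)]=\sum_{|\alpha|\le N}\Big(\|Y^\alpha f(t)\|_{L^1_{x,v}}+\|\jb v^qY^\alpha f(t)\|_{L^p_{x,v}}\Big).$$
At $t=0$ we have $Y_a=K_a$, so that $E_{N,\delta}[f_0]=\|f_0\|_N$.

\subsection{The main result}

\begin{theorem}\label{th:main}
Let $n\ge3$, $N\ge2n+1$ and $0<\delta<\frac{n-2}{n+2}$. There are $\epsilon_0,C>0$, depending only on $N,n,\delta$, with the following property. If $f_0\in\cE_N$ and $E_{N,\delta}[f_0]\le\epsilon\le\epsilon_0$, then \eqref{eq:vp} has a unique classical solution on $\R\times\R^{2n}$. It satisfies
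\begin{equation}\label{eq:gb}
E_{N,\delta}[f(t)]\le(1+C\epsilon)\,E_{N,\delta}[f_0]\le2\epsilon\qquad(t\in\R),
\end{equation}
as well as items 2 to 5 of Theorem \ref{th:intro}, where pointwise bounds refer to continuous representatives.
\end{theorem}

The symmetry $f(t,x,v)\mapsto f(-t,x,-v)$ preserves the system and changes each of $Z_a$, $\hZ_a$, $Y_a$ at most by a sign. It is therefore enough to consider $t\ge0$.

\section{Construction of the solution}\label{se:ex}

Since $N\ge2n+1$, we have $f_0\in W^{N,1}(\R^{2n})\subset C^1$. For a force $F$ with flow $\Phi_t$, let
$$f_F(t)=f_0\circ\Phi_t^{-1},\qquad\Psi(F)=\mu\nabla G*\rho(f_F).$$
The function $f_F$ is $C^1$, and it is continuous in time with values in $L^1$. We look for a fixed point of $\Psi$. We shall use the elementary bound
\begin{equation}\label{eq:interp}
\big\||\nabla G|*|\varrho|\big\|_{L^\infty}\lesssim\inf_{r>0}\big(r\|\varrho\|_{L^\infty}+r^{1-n}\|\varrho\|_{L^1}\big)\lesssim\|\varrho\|_{L^1}^{1/n}\|\varrho\|_{L^\infty}^{1-1/n}.
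\end{equation}

\subsection{An invariant set of forces}

If $F$ is $\lambda_0$-admissible, Corollary \ref{cor:rho} gives
\begin{equation}\label{eq:R}
R[\rho(f_F)(t)]\lesssim\epsilon\qquad(t\ge0).
\end{equation}
By \eqref{eq:p3}, $\rho(f_F)$ is uniformly bounded, so $\Psi(F)$ is continuous by \eqref{eq:interp}. By \eqref{eq:p2}, $\Psi(F)$ is $C_0\epsilon$-admissible for some $C_0=C_0(N,n,\delta)$. From now on $\lambda=C_0\epsilon$ and $C_0\epsilon_0\le\lambda_0$. Then $\Psi$ maps the set of $\lambda$-admissible forces into itself.

\subsection{Convergence of the iterates and uniqueness}

Let $F$ be $\lambda$-admissible. Let $F'$ be continuous, and Lipschitz in $x$ locally uniformly in $t$, with $F-F'=\mu\nabla G*\varrho$. Then
$$(\partial_t+v\cdot\nabla_x+F'\cdot\nabla_v)(f_{F'}-f_F)=(F-F')\cdot\nabla_vf_F .$$
On $[0,T]$ the differential of $\Phi_t^{-1}$ is bounded, so $\rho(|\nabla_vf_F|)\le C_TP|\nabla_{y,w}f_0|$. The right-hand side is bounded in $L^1\cap L^\infty$ by Lemma \ref{lem:abs}. Integrating along the flow of $F'$, and then using Fubini's theorem and \eqref{eq:interp}, we obtain for $t\le T$
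\begin{equation}\label{eq:diff}
\|(f_{F'}-f_F)(t)\|_{L^1}\le\int_0^t\!\!\int|\varrho|\,\Big(|\nabla G|*\rho(|\nabla_vf_F|)\Big)dx\,ds\le C_T\int_0^t\|\varrho(s)\|_{L^1}ds .
\end{equation}

Let $F^{(0)}=0$, $F^{(\nu+1)}=\Psi(F^{(\nu)})$ and $f^{(\nu)}=f_{F^{(\nu)}}$. By \eqref{eq:diff} and induction,
$$\|(f^{(\nu+1)}-f^{(\nu)})(t)\|_{L^1}\le2\epsilon\,(C_Tt)^\nu/\nu!\qquad(t\le T).$$
So $f^{(\nu)}$ converges to some $f$ in $C([0,T];L^1)$ for every $T$. By \eqref{eq:interp}, $F^{(\nu)}$ converges to $F=\mu\nabla G*\rho(f)$ uniformly on $[0,T]\times\R^n$. The limit is $\lambda$-admissible by weak compactness in $L^p$. The forces being uniformly Lipschitz, their flows converge as well, and hence $f=f_F$.

Thus $f$ is a global classical solution. Its force $F=\mu\nabla\phi$ is $\lambda$-admissible, and \eqref{eq:R} holds for $\rho(f)$. If $f'$ is another classical solution with the same data, then \eqref{eq:diff} with $\varrho=\rho(f-f')$ and Gronwall's lemma give $f'=f$.

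\section{The global bounds}\label{se:gb}

We now use $(y,w)$ as coordinates on phase space at time $t$, by means of $\Phi_t$. In these coordinates $f(t)$ is the function $f_0$, the operator $T_\phi$ is the dot derivative, and $K_a$, $\hZ_a$, $Y_a$ are vector fields on the same space. As $\Phi_t$ is a $C^2$ diffeomorphism, the chain rule is valid for functions in $W^{1,1}_{\rm loc}$, and in particular in $\cE_1$. We write $\|\cdot\|_{\cM}=\max_{k\le N}\|\cdot\|_{\cM_k}$.

\subsection{Comparison of the two families of vector fields}

By \eqref{eq:xi},
$$K_a=(K_aX)\cdot\nabla_x+(K_aV)\cdot\nabla_v=\hZ_a+\xi_a\cdot\nabla_x+\dot\xi_a\cdot\nabla_v .$$
Substitute $\hZ_a=Y_a+\varphi_a\cdot\nabla_x$, then $\partial_{v^j}=Y_j+\varphi_j\cdot\nabla_x-t\partial_{x^j}$ and $\partial_{x^j}=Y_{n+j}$. This gives
\begin{equation}\label{eq:frame}
K_a=Y_a+\sum_{j=1}^n\big(\dot\xi_a^j\,Y_j+\zeta_a^j\,Y_{n+j}\big),
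\end{equation}
where
$$\zeta_a=\theta_a+\varphi_a+\sum_{j=1}^n\dot\xi_a^j\,\varphi_j,\qquad\theta_a=\xi_a-t\dot\xi_a .$$

\begin{lemma}\label{lem:frame}
For all $t\ge0$, $\|\dot\xi_a\|_{\cM}+\|\zeta_a\|_{\cM}\lesssim\epsilon$ and $\|\varphi_a\|_{\cM}<\infty$.
\end{lemma}

\begin{proof}
The functions $\dot\xi_a$, $\theta_a$, $\varphi_a$, $\zeta_a$ vanish at $t=0$, and $\dot\theta_a=-t\ddot\xi_a$. By \eqref{eq:jacobi}, \eqref{eq:mult} and \eqref{eq:Fmult},
\begin{equation}\label{eq:dd}
\|\ov{F_a}\|_{\cM}+\|\ddot\xi_a\|_{\cM}\lesssim\epsilon(1+t)^{-\kappa}.
\end{equation}
Integrating gives the bound on $\dot\xi_a$.

\emph{The case $n\ge4$.} Here $\zeta_a=\theta_a$, so $\|\dot\zeta_a\|_{\cM}\lesssim\epsilon(1+t)^{1-\kappa}$. This is integrable because $\kappa>2$ by \eqref{eq:kappa}.

\emph{The three dimensional case.} Now $3/2<\kappa<2$. Since $\nabla Z_a\phi=Z_a\nabla\phi+A_a^T\nabla\phi$ and $A_a^T-\sigma_aI=-A_a$, equation \eqref{eq:varphi} reads $\dot\varphi_a=t\ov{F_a}$. Hence \eqref{eq:dd} gives
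\begin{equation}\label{eq:growth}
\|\theta_a\|_{\cM}+\|\varphi_a\|_{\cM}\lesssim\epsilon(1+t)^{2-\kappa}.
\end{equation}
For $1\le j\le3$ we have $F_j=t\partial_{x^j}F$, so \eqref{eq:jacobi} can be written as
$$\dot\theta_a=-t\ov{F_a}-\sum_{j=1}^3\xi_a^j\,\ov{F_j}.$$
Using this and $\dot\varphi_j=t\ov{F_j}$ to differentiate $\zeta_a$, we find
$$\dot\zeta_a=\big(\dot\varphi_a-t\ov{F_a}\big)+\sum_{j=1}^3\big(\ddot\xi_a^j\,\varphi_j-\theta_a^j\,\ov{F_j}\big).$$
The first bracket vanishes unless $Z_a$ is a translation $\partial_{x^i}$, in which case it equals $-\ov{F_i}$. By \eqref{eq:dd} and \eqref{eq:growth},
$$\|\dot\zeta_a\|_{\cM}\lesssim\epsilon(1+t)^{-\kappa}+\epsilon^2(1+t)^{2-2\kappa},$$
which is integrable because $\kappa>3/2$.
\end{proof}

\subsection{Conclusion of the proof}

By Lemma \ref{lem:frame}, identity \eqref{eq:frame} has the form $K_a=\sum_b(I+M)_{ab}Y_b$ with $\|M\|_{\cM}\lesssim\epsilon$. Inverting $I+M$ by its Neumann series, we get
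$$Y_a=K_a+\sum_bM'_{ab}K_b,\qquad\|M'\|_{\cM}\lesssim\epsilon .$$
Thus $Y_a-K_a$ has norm at most $C\epsilon$ from $\cE_k$ to $\cE_{k-1}$, for $1\le k\le N$. Replacing the factors of $Y^\alpha$ one at a time gives
$$\|Y^\alpha f_0-K^\alpha f_0\|_0\lesssim\epsilon\|f_0\|_N\qquad(|\alpha|\le N).$$
Since $\Phi_t$ preserves volume and \eqref{eq:V} holds,
$$E_{N,\delta}[f(t)]\le(1+C\epsilon)\sum_{|\alpha|\le N}\|Y^\alpha f_0\|_0\le(1+C'\epsilon)\|f_0\|_N .$$
This proves \eqref{eq:gb} for $\epsilon_0$ small enough.

Items 4 and 5 follow from \eqref{eq:R}, \eqref{eq:p1}, \eqref{eq:p3} and Lemma \ref{lem:id}. The same estimates give
\begin{equation}\label{eq:last}
|Z^\alpha\rho(f)|\lesssim\epsilon\,\tau^{-n},\qquad|\partial_x^\alpha\rho(f)|\lesssim\epsilon\,\tau^{-n-|\alpha|}\qquad(|\alpha|\le N-n).
\end{equation}
It remains to move the vector fields inside the average. At each fixed time, $\hZ_a=Y_a+\sum_j\varphi_a^jY_{n+j}$ maps $\cE_k$ to $\cE_{k-1}$ by Lemma \ref{lem:frame}. Hence $\hZ^\alpha f(t)\in L^1_{x,v}$ for $|\alpha|\le N$. Whenever $h$ and $\hZ_ah$ are integrable, integration by parts in $v$ gives
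$$\rho(\hZ_ah)=(Z_a-\tr A_a)\,\rho(h).$$
So $\rho(\hZ^\alpha f)$ is a constant combination of the $Z^\beta\rho(f)$ with $|\beta|\le|\alpha|$, and $\rho(\partial_x^\alpha f)=\partial_x^\alpha\rho(f)$. Items 2 and 3 now follow from \eqref{eq:last}. This completes the proof of Theorems \ref{th:main} and \ref{th:intro}.\qed

\end{document}
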